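\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\vol}{\mathrm{vol}}

\title{On a Conjecture of Pinelis for Log-Concave Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pinelis (2026) conjectured that every log-concave random variable $X$ with mean $0$ and variance $1$ satisfies
$$ \P(0<X<\delta) \geq \frac{1-e^{-\delta}}{e}, \qquad \delta>0. $$
We find the exact minimum of this probability for every $\delta$. It is attained by a single distribution, which is a truncated exponential. It follows that the conjectured inequality fails for every $\delta>0$, and that $\sqrt{12}$ is the smallest constant that can replace $e$ in the denominator for all $\delta$. We also obtain the sharp lower bound for the density at a given point, and sharp lower bounds for non-central sections and one-sided slabs of isotropic convex bodies, without any symmetry assumption.
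\end{abstract}

\vskip5mm
\noindent
{\bf Keywords:} Pinelis' conjecture, Log-concave, Gr\"unbaum's inequality, Non-central sections.

\section{Introduction}

How much mass must a distribution place immediately to the right of its mean? The mean and the variance alone give no lower bound, as two-point distributions show. Pinelis \cite{P1} studied the question in the class $\cL$ of log-concave random variables with mean $0$ and variance $1$, that is, he studied
$$ M(\delta) = \inf_{X \in \cL} \P(0<X<\delta), \qquad \delta>0. $$
He proved that
$$ M(\delta) \geq \frac{\delta}{72(1+4.19\,\delta)}, $$
and conjectured \cite[Conjecture 1.3]{P1} that the infimum is attained by $E-1$, where $E$ is a standard exponential random variable. This would mean that
\begin{equation}\label{conj}
M(\delta) = \frac{1-e^{-\delta}}{e}.
\end{equation}
The two limiting cases of the problem are classical. For $\delta=\infty$, Gr\"unbaum's inequality \cite{Gr} gives $\P(X>0) \geq 1/e$, with equality for $E-1$. For $\delta \to 0$, Fradelizi \cite{Fr}, extending a result of Hensley \cite{He} on even densities, showed that the density $f$ of $X \in \cL$ satisfies $f(0) \geq 1/\sqrt{12}$, with equality for the uniform distribution. The uniform distribution thus rules out \eqref{conj} for small $\delta$. It does not decide \eqref{conj} for larger $\delta$, and it does not identify $M(\delta)$ for any $\delta$.

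Recall that a random variable is log-concave if it has a density of the form $e^{-V}$, with $V \colon \R \to \R \cup \{+\infty\}$ convex. The class contains the Gaussian, exponential and uniform distributions, as well as all one-dimensional marginals of uniform measures on convex bodies. Estimates near the mean are basic tools in the analysis of sampling algorithms \cite{LV}, and \cite{SW} surveys the role of log-concavity in statistics.

Several neighboring extremal problems have been solved. Barthe and Koldobsky \cite{BK} treated symmetric intervals and even densities. Sharp tail bounds in $\cL$ are due to Grechuk, Molyboha and Zabarankin \cite{GMZ}, Pinelis \cite{P2}, and Grechuk and Zabarankin \cite{GZ}. Subtracting two tail bounds does not give $M(\delta)$, since the two bounds are attained by different distributions.

To state the answer, define for $z>0$
$$ \mu(z) = z \coth z - 1, \qquad \sigma(z) = \sqrt{1 - \frac{z^2}{\sinh^2 z}}, \qquad A(z) = \frac{e^{\mu(z)}}{2 \sinh z}. $$
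A random variable $W_z$ with density $e^{-x}/(2\sinh z)$ on $[-z,z]$ has mean $-\mu(z)$ and variance $\sigma(z)^2$. Hence the truncated exponential $T_z = (W_z+\mu(z))/\sigma(z)$ belongs to $\cL$, and on its support it has density $\sigma(z) A(z) e^{-\sigma(z) x}$.

\begin{theorem}\label{main}
Let $\delta>0$. The equation
\begin{equation}\label{zeq}
e^{\delta \sigma(z)} = 1 + \frac{\delta \mu(z)}{\sigma(z)}
\end{equation}
has exactly one solution $z>0$. For this $z$ and every $X \in \cL$,
\begin{equation}\label{main-ineq}
\P(0<X<\delta) \geq A(z) \left( 1 - e^{-\delta \sigma(z)} \right),
\end{equation}
with equality if and only if $X$ is distributed as $T_z$.
\end{theorem}

Thus neither the exponential nor the uniform distribution is ever a minimizer. In particular, \eqref{conj} is false for every $\delta$, and it can be corrected as follows.

\begin{corollary}\label{cor-const}
For every $\delta>0$,
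$$ \frac{1-e^{-\delta}}{\sqrt{12}} < M(\delta) < \frac{1-e^{-\delta}}{e}. $$
\end{corollary}

Both constants are optimal. For large $\delta$, the error in \eqref{conj} is doubly exponentially small; see Section \ref{sharpness}.

The same argument extends Fradelizi's bound from the mean to other points. By reflection it is enough to consider points $t>0$, and the example $1-E$ shows that there is no positive bound for $t>1$.

\begin{theorem}\label{density}
Let $0<t<1$. The equation
\begin{equation}\label{teq}
t = \frac{1}{\sigma(z)} - \frac{\sigma(z)}{\mu(z)}
\end{equation}
has exactly one solution $z>0$. For this $z$ and every $X \in \cL$ with log-concave density $f$,
$$ f(t) \geq \sigma(z) A(z) e^{-t \sigma(z)}, $$
with equality if and only if $X$ is distributed as $T_z$.
\end{theorem}

A convex body $K \subset \R^n$, $n \geq 2$, is isotropic if it has volume $1$ and the uniform measure on $K$ has mean $0$ and covariance matrix $L_K^2 \, \mathrm{Id}$ for some $L_K>0$. If $\theta$ is a unit vector and $\xi$ is uniform on $K$, then $\langle \xi, \theta \rangle / L_K$ belongs to $\cL$ by Brunn's concavity principle. This gives the next corollary. For symmetric bodies, the corresponding problem was solved by Jakimiuk, Murawski and Nayar \cite{JMN}.

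\begin{corollary}\label{sections}
Let $0<t<1$ and let $z$ solve \eqref{teq}. For every isotropic convex body $K \subset \R^n$ and every hyperplane $H$ at distance $tL_K$ from the origin,
$$ L_K \, \vol_{n-1}(K \cap H) \geq \sigma(z) A(z) e^{-t \sigma(z)}. $$
\end{corollary}

No larger bound holds in all dimensions. Our comparison can also be carried out in a fixed dimension, and for every slab lying on one side of the centroid. By a truncated cone we mean a convex body of revolution whose radius is an affine function of the height; this includes cylinders and cones. A double cone is the union of two cones of revolution on opposite sides of a common base. In isotropic position, the bodies of each kind form a one-parameter family.

\begin{theorem}\label{slabs}
Let $n \geq 2$ and $0 \leq a<b<\infty$. The minimum of
$$ \vol_n \{ x \in K : aL_K < \langle x, \theta \rangle < bL_K \} $$
over all isotropic convex bodies $K \subset \R^n$ and unit vectors $\theta$ is attained by a truncated cone or a double cone with axis $\theta$. If $a=0$, it is attained by a truncated cone.
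\end{theorem}

Section \ref{proof} contains the proofs of Theorem \ref{main} and Corollary \ref{cor-const}. Theorems \ref{density} and \ref{slabs} are proved in Section \ref{proof2}, and Section \ref{sharpness} discusses the constants in the two corollaries.

\section{Proof of Theorem \ref{main}}\label{proof}

The proof has two steps: a reduction to log-affine densities, and a minimization in one variable. Reductions of this type are often obtained from the description of extreme points due to Fradelizi and Gu\'edon \cite{FG}. With both the mean and the variance fixed, that description leaves densities with more than one log-affine piece. We reach a single piece by counting sign changes, as in the classical moment problem \cite{KS} and its log-concave version due to Eskenazis, Nayar and Tkocz \cite{ENT}. The distribution to be compared with $X$ is selected by following one crossing point of the two quantile functions.

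We treat all dimensions together. For an integer $n \geq 2$, let $\cL_n$ be the class of random variables with mean $0$, variance $1$, and a density $f$ such that $f^{1/(n-1)}$ is concave on its support. Let $\cL_\infty = \cL$. Fix $n \in \{2,3,\dots,\infty\}$ and put $\gamma = 1-1/n$.

For $X \in \cL_n$, let $F$ be the distribution function and let $Q = F^{-1} \colon (0,1) \to \R$ be the quantile function. The density is positive and locally Lipschitz in the interior of its support, so $Q$ is continuously differentiable. Define
$$ J(u) = f(Q(u))^{1/\gamma}, \qquad \mbox{so that} \qquad Q' = J^{-\gamma}. $$
By the chain rule, almost everywhere,
\begin{equation}\label{Jprime}
J' = n \left( f^{1/(n-1)} \right)' \circ Q \quad (n<\infty), \qquad J' = (\log f)' \circ Q \quad (n=\infty).
\end{equation}
Thus the concavity assumption on $f$ is equivalent to the concavity of $J$, a well-known fact (see \cite{Bo} for $n=\infty$). As $J$ is positive and concave,
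\begin{equation}\label{ratios}
\frac{J(u)}{u} \mbox{ is non-increasing}, \qquad \frac{J(u)}{1-u} \mbox{ is non-decreasing}.
\end{equation}

The first lemma is a standard property of van Zwet's convex transform order \cite{vZ}.

\begin{lemma}\label{jensen}
Let $X, \widetilde X \in \cL_n$ have different distributions, and let $J, \widetilde J$ be the associated functions. If $J/\widetilde J$ is non-increasing, then $\P(X \leq 0) > \P(\widetilde X \leq 0)$.
\end{lemma}

\begin{proof}
Let $\widetilde F$ be the distribution function of $\widetilde X$, and define $\varphi = Q \circ \widetilde F$ in the interior of the support of $\widetilde X$. Then $\varphi(\widetilde X)$ is distributed as $X$, and $\varphi' = (\widetilde J/J)^{\gamma} \circ \widetilde F$ is positive and non-decreasing. So $\varphi$ is increasing and convex. It is not affine, because the two distributions are different but have the same mean and variance. Jensen's inequality gives $\varphi(0) < \E[\varphi(\widetilde X)] = 0$, that is, $Q(\widetilde F(0))<0$. Hence $\widetilde F(0)<F(0)$.
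\end{proof}

We now define the distributions used for comparison. For $u \in (0,1)$, let
$$ j_\tau(u) = \begin{cases} (1-\tau)u + \tau(1-u), & 0 \leq \tau \leq 1, \\[1mm] \min \left\{ \dfrac{u}{\tau-1}, \dfrac{1-u}{2-\tau} \right\}, & 1<\tau<2, \\[3mm] u, & \tau=2. \end{cases} $$
Each $j_\tau$ is concave, $\min\{u,1-u\} \leq j_\tau(u) \leq 1$, and $j_\tau(u)$ is continuous in $\tau \in [0,2]$. Let $Y_\tau \in \cL_n$ be obtained by normalizing, to mean $0$ and variance $1$, the distribution with quantile function $u \mapsto \int_{1/2}^u j_\tau^{-\gamma}$. Write $g_\tau$, $G_\tau$, $Q_\tau$ and $J_\tau$ for its density, distribution function, quantile function and associated concave function. Then $J_\tau$ is a positive multiple of $j_\tau$. Since
$$ \left| \int_{1/2}^u j_\tau^{-\gamma} \right| \leq -\log \min\{u,1-u\} $$
and the right-hand side is square integrable, dominated convergence shows that $Q_\tau(u)$ is continuous in $\tau$ for each $u$.

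By \eqref{Jprime}, if $n=\infty$ and $\tau \in [0,1]$, then $g_\tau$ is log-affine on its support. So $Y_\tau$ is uniform, or is distributed as $\pm T_z$ or $\pm(E-1)$, and all these distributions occur. In particular, $Y_0$ is distributed as $1-E$, and $Y_1$ as $E-1$.

For $0 \leq \tau'<\tau \leq 1$, we have $(j_\tau/j_{\tau'})' = (\tau'-\tau)/j_{\tau'}^2<0$. Therefore, by Lemma \ref{jensen},
\begin{equation}\label{monotone}
\tau \mapsto G_\tau(0) \mbox{ is strictly increasing on } [0,1].
\end{equation}

Given $X \in \cL_n$, put $D_\tau = Q - Q_\tau$. Observe that
\begin{equation}\label{Dprime}
D_\tau'(u)<0 \iff J(u)>J_\tau(u).
\end{equation}
Call a pair $u<u'$ a \emph{descent} of $D_\tau$ if $D_\tau(u)>0>D_\tau(u')$, and an \emph{ascent} if $D_\tau(u)<0<D_\tau(u')$.

\begin{lemma}\label{two}
Let $\tau \in [0,2]$. If $X$ is not distributed as $Y_\tau$, then $D_\tau$ has a descent and an ascent.
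\end{lemma}

\begin{proof}
The function $S = Q+Q_\tau$ is strictly increasing. Equality of the first two moments gives $\int_0^1 D_\tau = \int_0^1 D_\tau S = 0$. In particular, $D_\tau$ takes both signs. If there is no descent, then there is $w \in (0,1)$ such that $D_\tau \leq 0$ on $(0,w)$ and $D_\tau \geq 0$ on $(w,1)$. Then $\int_0^1 D_\tau \, (S-S(w))>0$, a contradiction. The same argument applied to $-D_\tau$ gives an ascent.
\end{proof}

\begin{remark}\label{support}
The right endpoint of the support of $X \in \cL_n$ is at least that of $Y_0$. Indeed, by \eqref{ratios} and \eqref{Dprime}, the set $\{D_0'<0\}$ is an initial segment of $(0,1)$. If $X$ is not distributed as $Y_0$ and $u<u'$ is an ascent of $D_0$, it follows that $D_0 \geq D_0(u')>0$ on $[u',1)$. In particular, the support of every $X \in \cL$ contains $[0,1)$ in its interior.
\end{remark}

The next lemma provides the crossing point that we will follow.

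\begin{lemma}\label{crossing}
Assume that $X \in \cL_n$ is not distributed as $Y_\tau$ for any $\tau \in [0,1]$. For each $\tau \in [0,1]$, there is a unique $v_\tau \in (0,1)$ with $D_\tau(v_\tau)=0$ and $D_\tau'(v_\tau)<0$. Moreover:
\begin{enumerate}
\item[(i)] $\tau \mapsto v_\tau$ is continuous;
\item[(ii)] if $u<v_\tau$ and $D_\tau(u)>0$, then $D_\tau>0$ on $[u,v_\tau)$;
\item[(iii)] $D_0>0$ on $(0,v_0)$, and $D_1<0$ on $(v_1,1)$;
\item[(iv)] $v_0<F(0)<v_1$, and $D_1(F(0))>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $J-J_\tau$ is concave. By \eqref{Dprime} and Lemma \ref{two}, the set $\{D_\tau'<0\}$ is therefore a non-empty open interval $(\alpha,\beta)$. So $D_\tau$ is non-decreasing up to $\alpha$, strictly decreasing on $(\alpha,\beta)$, and non-decreasing after $\beta$. Let $u<u'$ be any descent. Then $\max\{u,\alpha\} < \min\{u',\beta\}$, and
$$ D_\tau(\max\{u,\alpha\}) \geq D_\tau(u) > 0 > D_\tau(u') \geq D_\tau(\min\{u',\beta\}). $$
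Hence $D_\tau$ has exactly one zero $v_\tau$ in $(\alpha,\beta)$, and $u<v_\tau<u'$ for every descent.

For small $\varepsilon>0$, the pair $v_\tau-\varepsilon<v_\tau+\varepsilon$ is a descent of $D_\tau$. It remains a descent of $D_{\tau'}$ for $\tau'$ near $\tau$, and then $|v_{\tau'}-v_\tau|<\varepsilon$. This proves (i). Statement (ii) follows from the monotonicity pattern of $D_\tau$. By \eqref{ratios}, we have $\alpha=0$ when $\tau=0$, and $\beta=1$ when $\tau=1$, which gives (iii).

Finally, \eqref{ratios} and Lemma \ref{jensen} yield $G_0(0)<F(0)<G_1(0)$. Since $D_\tau(F(0)) = -Q_\tau(F(0))$, this says that $D_0(F(0))<0<D_1(F(0))$. Together with (iii), this proves (iv).
\end{proof}

\begin{proposition}\label{reduction}
Let $X$ be as in Lemma \ref{crossing}, and let $0 \leq a<b<\infty$. If $F(a)<v_1$, and in particular if $a=0$, then there is $\tau \in [0,1]$ such that
$$ \P(a<Y_\tau<b) < \P(a<X<b). $$
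\end{proposition}

\begin{proof}
Put $p_0=F(0)$, $p=F(a)$ and $q=F(b)$. Then $0<p_0 \leq p<q \leq 1$ and $Q(p)=a$. It is enough to find $\tau$ with
\begin{equation}\label{goal}
D_\tau(p)>0 \qquad \mbox{and} \qquad G_\tau(b) \leq q.
\end{equation}
Indeed, the first inequality says that $Q_\tau(p)<a$, so that $G_\tau(a)>p$.

Suppose that $q>v_1$, and take $\tau=1$. Parts (ii) and (iv) of Lemma \ref{crossing} give $D_1(p)>0$. The second inequality in \eqref{goal} is trivial if $q=1$. If $q<1$, part (iii) gives $b=Q(q)<Q_1(q)$, and the inequality follows.

Suppose now that $q \leq v_1$. By parts (i) and (iv), there is $\tau' \in (0,1)$ with $v_{\tau'}=p_0$, and then there is $\tau \in (\tau',1]$ with $v_\tau=q$. These equalities give $G_{\tau'}(0)=p_0$ and $G_\tau(b)=q$. By \eqref{monotone}, $G_\tau(0)>p_0$, that is, $D_\tau(p_0)>0$. Since $p_0 \leq p<v_\tau$, part (ii) gives $D_\tau(p)>0$.
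\end{proof}

It remains to minimize over truncated exponentials. We omit the argument $z$ and write
$$ r = \frac{z}{\sinh z}, \qquad R = \frac{\sigma^2}{\mu}, \qquad B(x) = \frac{x}{e^x-1}. $$
From $\sigma^2=1-r^2$ and $zr'=-r\mu$, we obtain
\begin{equation}\label{derivatives}
z\mu' = \mu+\sigma^2, \qquad z\sigma\sigma' = r^2\mu, \qquad z(\log A)' = -r^2.
\end{equation}
Thus $\sigma$ increases and $A$ decreases. As $z \to 0$,
\begin{equation}\label{small}
\mu = \frac{z^2}{3}+O(z^4), \qquad \sigma^2 = \frac{z^2}{3}+O(z^4), \qquad \sigma A \to \frac{1}{\sqrt{12}},
\end{equation}
and as $z \to \infty$,
\begin{equation}\label{large}
\mu \sim z, \qquad \sigma \to 1, \qquad A \to \frac1e.
\end{equation}
The function $B$ decreases from $1$ to $0$ on $(0,\infty)$. It is convex, since $B(2y) = y\coth y-y$ and $(y\coth y)'' = 2\mu(y)/\sinh^2 y>0$.

\begin{lemma}\label{calculus}
We have $0<R<1$, and the functions
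$$ \eta(z) = \frac{1-R}{\sigma} = \frac1\sigma-\frac{\sigma}{\mu}, \qquad \Delta(z) = \frac{B^{-1}(R)}{\sigma} $$
are increasing bijections from $(0,\infty)$ onto $(0,1)$ and onto $(0,\infty)$, respectively.
\end{lemma}

\begin{proof}
By \eqref{derivatives},
$$ z\eta' = -\left( \frac{1}{\sigma^2}+\frac1\mu \right) \frac{r^2\mu}{\sigma} + \frac{\sigma(\mu+\sigma^2)}{\mu^2} = \frac{(\mu+\sigma^2)(\sigma^4-r^2\mu^2)}{\sigma^3\mu^2}. $$
This is positive, because
\begin{align*}
(\sigma^2-r\mu)\sinh^2 z &= \sinh^2 z+z\sinh z-z^2\cosh z-z^2 \\
&= \sum_{k \geq 3} \frac{2^{2k-1}-4k(k-1)}{(2k)!} \, z^{2k},
\end{align*}
and every coefficient of this series is positive. By \eqref{small}, $1-R=O(z^2)$, so $\eta \to 0$ as $z \to 0$. By \eqref{large}, $\eta \to 1$ as $z \to \infty$. This proves the claim for $\eta$.

It follows that $R=1-\eta\sigma$ decreases from $1$ to $0$, so $x=B^{-1}(R)$ increases from $0$ to $\infty$. Now
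$$ \Delta = \eta \cdot \frac{x}{1-B(x)}. $$
By convexity of $B$, the second factor is non-decreasing in $x$. Its limits at $0$ and $\infty$ are $2$ and $\infty$. The claim for $\Delta$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Equation \eqref{zeq} is equivalent to $B(\delta\sigma)=R$, that is, to $\Delta(z)=\delta$. By Lemma \ref{calculus}, it has a unique solution $z_\delta$. Let $\Phi(z) = A(1-e^{-\delta\sigma})$. By \eqref{derivatives},
$$ (\log\Phi)' = -\frac{r^2}{z}+B(\delta\sigma)\frac{\sigma'}{\sigma} = \frac{\sigma'}{\sigma} \left( B(\delta\sigma)-R \right), $$
which has the sign of $\Delta(z)-\delta$. So $\Phi$ is strictly decreasing on $(0,z_\delta]$ and strictly increasing on $[z_\delta,\infty)$. Taking limits at $0$ and $\infty$, we get
\begin{equation}\label{ends}
\Phi(z_\delta) < \frac{\delta}{\sqrt{12}}, \qquad \Phi(z_\delta) < \frac{1-e^{-\delta}}{e} < \frac1e.
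\end{equation}

Let $Y \in \cL$ have a density that is log-affine on its support. If $\delta$ lies to the right of this support, then by Gr\"unbaum's inequality,
$$ \P(0<Y<\delta) = \P(Y>0) \geq \frac1e > \Phi(z_\delta). $$
Otherwise, $\P(0<Y<\delta)$ equals
$$ \Phi(z), \qquad e^{\delta\sigma(z)}\Phi(z), \qquad \frac{\delta}{\sqrt{12}}, \qquad \frac{1-e^{-\delta}}{e}, \qquad \frac{e^{\delta}-1}{e}, $$
according as $Y$ is distributed as $T_z$, $-T_z$, a uniform variable, $E-1$ or $1-E$. Each of these values exceeds $\Phi(z_\delta)$, except the first one when $z=z_\delta$. On the other hand, the formula for the density of $T_z$ gives $\P(0<T_z<\delta) \leq \Phi(z)$ for all $z$. Hence the minimum over log-affine densities is $\Phi(z_\delta)$, and only $T_{z_\delta}$ attains it.

If the density of $X \in \cL$ is not log-affine on its support, then Proposition \ref{reduction}, with $n=\infty$, $a=0$ and $b=\delta$, gives $\P(0<X<\delta)>\Phi(z_\delta)$.
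\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-const}]
The upper bound is in \eqref{ends}. Since $0<\sigma<1$, concavity gives
\begin{equation}\label{concave}
\Phi(z) \geq \sigma A \, (1-e^{-\delta}).
\end{equation}
Moreover, $(\log(\sigma A))' = (1-R)\sigma'/\sigma>0$, so $\sigma A>1/\sqrt{12}$ by \eqref{small}.
\end{proof}

\section{Proofs of Theorems \ref{density} and \ref{slabs}}\label{proof2}

Away from the mean, the condition $F(a)<v_1$ of Proposition \ref{reduction} may fail. In that case we use the second half of the family $Y_\tau$.

\begin{lemma}\label{tent}
Assume that $X \in \cL_n$ is not distributed as $Y_\tau$ for any $\tau \in [0,2]$. For every $p \in [v_1,1)$, there is $\tau \in [1,2]$ such that $D_\tau(p)=0$ and $D_\tau \leq 0$ on $[p,1)$.
\end{lemma}

\begin{proof}
If $p=v_1$, take $\tau=1$. Let $p>v_1$, so that $D_1<0$ on $[p,1)$.

For $\tau \in [1,2]$, \eqref{ratios} shows that $J/J_\tau$ is non-increasing up to $\tau-1$ and non-decreasing afterwards. By \eqref{Dprime}, the set $\{D_\tau' \geq 0\}$ is an interval. By the mean value theorem, $D_\tau$ cannot take the signs $-,+,-,+$ in this order. For $\tau=2$, the set $\{D_2'<0\}$ is an initial segment of $(0,1)$, so $D_2$ cannot even take the signs $-,+,-$ in this order.

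Let $\Sigma$ be the set of $\tau \in [1,2]$ such that $D_{\tau'}(p)<0$ for all $\tau' \in [1,\tau]$. It is an interval containing $1$, and it is relatively open in $[1,2]$. For $\tau \in \Sigma$, consider the statements
\begin{enumerate}
\item[(A)] $D_\tau$ has an ascent $u<u'$ with $u'<p$;
\item[(B)] $D_\tau$ is positive at some point of $(p,1)$.
\end{enumerate}
At least one of them holds, by Lemma \ref{two}. They cannot both hold, since that would give the signs $-,+,-,+$. Each defines a relatively open subset of $\Sigma$, and (B) fails at $\tau=1$. By connectedness, (A) holds and (B) fails throughout $\Sigma$.

Statement (A) and $D_\tau(p)<0$ give the signs $-,+,-$, so $2 \notin \Sigma$. Thus $\Sigma=[1,\tau^*)$ for some $\tau^* \leq 2$ with $D_{\tau^*}(p)=0$. Since (B) fails on $\Sigma$, passing to the limit gives $D_{\tau^*} \leq 0$ on $[p,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
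Here $n=\infty$. By Lemma \ref{calculus}, equation \eqref{teq} has a unique solution $z_*$. Let $\Psi(z) = \sigma A e^{-t\sigma}$. By \eqref{derivatives},
$$ (\log\Psi)' = \frac{\sigma'}{\sigma}(1-R-t\sigma) = \sigma' \, (\eta(z)-t). $$
Hence $z_*$ is the unique minimizer of $\Psi$, and
\begin{equation}\label{ends2}
\Psi(z_*) < \min \left\{ \frac{1}{\sqrt{12}}, \, e^{-1-t} \right\}.
\end{equation}

We first consider the variables $Y_\tau$. By Remark \ref{support}, $t$ is interior to all their supports. For $\tau \in [0,1]$, the value $g_\tau(t)$ is one of
$$ \Psi(z), \qquad e^{2t\sigma(z)}\Psi(z), \qquad \frac{1}{\sqrt{12}}, \qquad e^{-1-t}, \qquad e^{-1+t}. $$
So $g_\tau(t) \geq \Psi(z_*)$, with equality exactly when $Y_\tau$ is distributed as $T_{z_*}$. We claim that
\begin{equation}\label{laplace}
g_\tau(t) \geq e^{-1-t}, \qquad \tau \in [1,2].
\end{equation}
This is clear for $\tau \in \{1,2\}$. For $1<\tau<2$, \eqref{Jprime} shows that $\log g_\tau$ has two affine pieces, and $g_\tau$ tends to $0$ at both ends of its support. Thus $Y_\tau$ is distributed as $c(E-1)-d(E'-1)$, where $E'$ is an independent copy of $E$, and $c,d>0$ satisfy $c^2+d^2=1$. If $t \leq d-c$, then
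$$ g_\tau(t) = \frac{e^{-1+(c+t)/d}}{c+d} \geq \frac{e^{-1+c}}{1+c} \geq e^{-1}. $$
If $t>d-c$, then $g_\tau(t) = e^{-1-(t-d)/c}/(c+d)$. Using $t<1$ and $c<1<c+d$, we find
\begin{align*}
\log \frac{e^{-1-t}}{g_\tau(t)} &= \log(c+d)+t\left( \frac1c-1 \right)-\frac dc \\
&\leq c+d-2+\frac{1-d}{c} = \frac{(1-c)(1-c-d)}{c}<0.
\end{align*}
This proves \eqref{laplace}. In view of \eqref{ends2}, the theorem holds for all the $Y_\tau$.

Now let $X$ be any other member of $\cL$, and put $p=F(t)$. By Remark \ref{support} and Lemma \ref{crossing}(iv), $v_0<p<1$ and $Q(p)=t$. If $p \leq v_1$, choose $\tau \in [0,1]$ with $v_\tau=p$. Then $Q_\tau(p)=t$ and $Q'(p)<Q_\tau'(p)$, so
$$ f(t)>g_\tau(t) \geq \Psi(z_*). $$
If $p>v_1$, choose $\tau$ as in Lemma \ref{tent}. Then $Q_\tau(p)=t$ and $Q'(p) \leq Q_\tau'(p)$, so \eqref{laplace} and \eqref{ends2} give $f(t) \geq g_\tau(t)>\Psi(z_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slabs}]
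If $\xi$ is uniform on $K$, then $X=\langle \xi,\theta \rangle/L_K$ belongs to $\cL_n$ by Brunn's concavity principle, and the volume of the slab is $\P(a<X<b)$. Conversely, the body of revolution whose radius at height $x$ is proportional to $g_\tau(x)^{1/(n-1)}$ has axial marginal $Y_\tau$. By \eqref{Jprime}, it is a truncated cone for $\tau \in [0,1] \cup \{2\}$, and a double cone for $\tau \in (1,2)$. Rescaling the axis and its orthogonal complement makes this body isotropic, without changing its type or its normalized marginal.

The law of $Y_\tau$ has no atoms and is weakly continuous in $\tau$, so $\P(a<Y_\tau<b)$ attains its minimum on $[0,1]$ and on $[0,2]$. The case $a=0$ now follows from Proposition \ref{reduction}. For general $a$, we must find $\tau \in [0,2]$ with
$$ \P(a<Y_\tau<b) \leq \P(a<X<b), $$
and we may assume that $X$ is not distributed as any $Y_\tau$.

Put $p=F(a)$ and $q=F(b)$. If $p<v_1$, apply Proposition \ref{reduction}. If $p=1$, then $\P(Y_0>a)=0$ by Remark \ref{support}, and we take $\tau=0$. If $v_1 \leq p<1$, take $\tau$ from Lemma \ref{tent}. Then $G_\tau(a)=p$. Also $G_\tau(b) \leq q$, either because $q=1$ or because $b=Q(q) \leq Q_\tau(q)$. Subtracting gives the required inequality.
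\end{proof}

\section{Sharpness of Corollaries \ref{cor-const} and \ref{sections}}\label{sharpness}

The three theorems come with their extremizers. We check here that the two corollaries cannot be improved either.

\begin{enumerate}
\item By Corollary \ref{cor-const} and \eqref{ends},
$$ \frac{1}{\sqrt{12}} < \frac{M(\delta)}{1-e^{-\delta}} < \frac{1}{\sqrt{12}} \cdot \frac{\delta}{1-e^{-\delta}}. $$
Letting $\delta \to 0$ shows that the constant $\sqrt{12}$ is optimal. In this limit, the true minimum is $e/\sqrt{12} \approx 0.785$ times the conjectured one. At $\delta=1$ the two are already close: $z_\delta \approx 2.05$ and $M(1) \approx 0.2284$, whereas \eqref{conj} predicts about $0.2325$.

\item Let $\delta \to \infty$, and evaluate all functions at $z=z_\delta$. By Lemma \ref{calculus}, $z \to \infty$. Equation \eqref{zeq} reads $\mu = \sigma(e^{\delta\sigma}-1)/\delta$, so \eqref{large} gives $\log z \sim \delta$. Therefore $\delta(1-\sigma) \leq \delta r^2 \to 0$, and the same equation now yields
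$$ z_\delta \sim \frac{e^\delta}{\delta}. $$
By \eqref{concave} and $A>1/e$,
$$ 0 < 1-\frac{e \, M(\delta)}{1-e^{-\delta}} < 1-\sigma < r^2 = \exp\left( -(2+o(1)) \frac{e^\delta}{\delta} \right). $$
Thus the constant $e$ in Corollary \ref{cor-const} is optimal, and the relative error in \eqref{conj} tends to zero at least doubly exponentially fast.

\item Fix $t \in (0,1)$, let $z$ solve \eqref{teq}, and let $\tau \in (0,1)$ be the parameter for which $Y_\tau$ is distributed as $T_z$ when $n=\infty$. Keep $\tau$ fixed and let $n \to \infty$. Since $j_\tau$ is bounded away from zero, $j_\tau^{-\gamma} \to j_\tau^{-1}$ uniformly. Hence the quantile functions of the variables $Y_\tau \in \cL_n$ converge uniformly to that of $T_z$, together with their derivatives. As $t$ is interior to the support of $T_z$, their densities at $t$ converge to $\sigma(z)A(z)e^{-t\sigma(z)}$. These variables are the normalized marginals of isotropic truncated cones, so the bound in Corollary \ref{sections} is the best one that is independent of the dimension.
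\end{enumerate}

\end{document}
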